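# Noise-induced chaos from every stable cycle of period at least three in the logistic map

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that bounded additive noise turns every attracting cycle of the logistic map of period at least three into a random attractor with positive Lyapunov exponent. More precisely, the exponent is positive at an explicit noise amplitude for every parameter $a\in[1+\sqrt6,4)$, whereas for $a\le3$ it is negative at every admissible amplitude. For each such cycle, the supremum of the dichotomy spectrum changes sign exactly once, and strictly before the Lyapunov exponent does. The three phases found numerically by Sato, Doan, Lamb and Rasmussen at $a=3.83$ therefore occur in every periodic window, and also at parameters with zero topological entropy. At $a=3.83$ we identify the first transition with a topological bifurcation and prove chaos on more than half of the admissible noise range. The proofs use neither a small parameter nor computer assistance.

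---

Adding noise to a map with a stable periodic orbit can make its Lyapunov exponent positive. This phenomenon, noise-induced chaos, was observed in the logistic map more than forty years ago [1, 2]. Sato, Doan, Lamb and Rasmussen [3] studied it numerically for bounded noise at $a=3.83$. They found three phases, separated by sign changes of the supremum of the dichotomy spectrum and of the Lyapunov exponent, and proposed this sequence as a universal route to stochastic chaos. Bassols-Cornudella and Lamb [4] described the second transition in terms of escape times. They also observed noise-induced chaos at $a=3.4$, where there are no chaotic transients.

Rigorous results have concerned other models. Lian and Stenlund [5] and Blumenthal and Yang [6] treat circle maps with a large expansion parameter. Tenaglia [7] proves a transition to chaos for expanding maps modified on a small interval, as a toy model of the logistic map. Computer-assisted proofs give sign changes of the exponent for the Matsumoto–Tsuda map [8], for Lasota–Mackey maps [9], and on parameter grids for unimodal maps with Gaussian noise [10]. To our knowledge, the scenario of [3] has not been proved for the logistic map, even at $a=3.83$. In this letter we establish its three phases for all attracting cycles of period at least three.

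The model is
$$X_{n+1}=aX_n(1-X_n)+\omega_n, \tag{1}$$
with $\omega_n$ independent and uniform on $[-\epsilon,\epsilon]$. We take $1+\sqrt{3/2}\le a<4$ and call the noise *admissible* if
$$0<\epsilon\le\epsilon_*(a):=\sqrt{\frac{a-2}{2a}}-\frac{a-2}{4}.$$
Larger noise can drive the critical point to infinity. For admissible noise there is an invariant interval with a unique stationary measure. We write $M$ for the support of this measure, $\lambda(a,\epsilon)$ for the Lyapunov exponent, and $\sup\Sigma$ for the supremum of the dichotomy spectrum.

**Theorem 1.**

*(a) For every $a\in[1+\sqrt6,4)$ we have $\lambda(a,\epsilon_*(a))>0$.*

*(b) For $a\le3$ we have $\lambda(a,\epsilon)<0$ for every admissible $\epsilon$.*

The exponent is continuous, so (a) extends to nearby admissible pairs $(a,\epsilon)$. Cycles of period at least three exist only for $a>1+\sqrt6$, so the next theorem covers all attracting ones.

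**Theorem 2.** *Let $a\in[1+\sqrt6,4)$, and suppose that the deterministic map has a cycle with multiplier of modulus less than one. Then there are $0<\epsilon_D<\epsilon_L\le\epsilon_C<\epsilon_*$, with $\lambda=0$ at $\epsilon_L$ and $\epsilon_C$, such that Table I holds. Moreover, $\sup\Sigma>0$ on all of $(\epsilon_D,\epsilon_*]$.*

| phase | noise | $\sup\Sigma$ | $\lambda$ | orbits under common noise |
|---|---|---|---|---|
| I | $(0,\epsilon_D)$ | $-$ | $-$ | $M$ is uniformly attracted to a random periodic orbit |
| II | $(\epsilon_D,\epsilon_L)$ | $+$ | $-$ | two points in the same component of $M$ synchronize almost surely |
| III | $(\epsilon_C,\epsilon_*]$ | $+$ | $+$ | two points with different images almost surely stay apart on time average |

TABLE I. The three phases.

**Theorem 3.** *Let $a=3.83$, so that $\epsilon_*=0.0312\ldots$*

*(a) We have $0.00025<\epsilon_D<0.00029$, and $\sup\Sigma=0$ at $\epsilon_D$. For $\epsilon\le\epsilon_D$ the set $M$ has three components. For $\epsilon>\epsilon_D$ it is an interval, and $\sup\Sigma\ge\ln1.83$.*

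*(b) We have $\lambda>0$ for all $\epsilon\in[0.015,\epsilon_*]$.*

We now fix the setting for the proofs. Put
$$b=a/2,\qquad c=b(b-1),\qquad k=b-c,\qquad \beta=\sqrt{2c}<b,\qquad \sigma=a\epsilon .$$
In the coordinate $x=a(X-\frac12)$, Eq. (1) becomes
$$x_{n+1}=f(x_n)+\xi_n,\qquad f(x)=c-x^2,$$
with $\xi_n$ uniform on $[-\sigma,\sigma]$. Admissibility means $\sigma\le\sigma_*:=\beta-c$. This is exactly the condition for $I=[-\beta,\beta]$ to be invariant under all noise values, and we work on $I$. (The omitted range $1<a<1+\sqrt{3/2}$ is trivial. There either $\sigma>c+\frac14$ and every point can escape, or $[-\frac12,\frac12]$ is invariant and $|f'|\le1$ on it.)

The variable $y_n=f(x_n)$ lies in $[-c,c]$ and satisfies $y_{n+1}=f(y_n+\xi_n)$. Let $\mathbb E$ denote the average over one noise value $\xi$. The expected logarithmic derivative at the next step is
$$A(y):=\mathbb E\ln|2(y+\xi)|=\ln(2\sigma)-1+\Gamma(y/\sigma),$$
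where
$$\Gamma(u)=\tfrac12\big[(1+u)\ln|1+u|+(1-u)\ln|1-u|\big].$$
We shall use the expansions
$$\Gamma(u)=\sum_{j\ge1}\frac{u^{2j}}{2j(2j-1)}\quad(|u|\le1),\qquad A(y)=\ln 2y-\sum_{j\ge1}\frac{(\sigma/y)^{2j}}{2j(2j+1)}\quad(y\ge\sigma). \tag{2}$$
In particular, $A$ is a concave function of $\ln y$ for $y\ge\sigma$, and
$$A(y)\ge\ln2y-0.18\,\sigma^2/y^2\qquad\text{if }\sigma\le0.4y. \tag{3}$$

The first lemma follows standard lines; see [11] for the general theory.

**Lemma 1.** *There is a unique stationary measure $\mu$ on $I$, and it has a continuous density. Its support $M$ consists of finitely many cyclically permuted intervals, and lies in every nonempty closed subset of $I$ that is invariant under all noise values. With $\nu=f_*\mu$, for every $x_0\in I$, almost surely*
$$\lambda=\lim_{n\to\infty}\frac1n\sum_{j=1}^n\ln|2x_j|=\lim_{n\to\infty}\frac1n\sum_{j<n}A(y_j)=\int A\,d\nu . \tag{4}$$
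*The exponent $\lambda$ is continuous in $(a,\sigma)$.*

*Proof.* The chain is Feller on a compact space, so it has an ergodic stationary measure $\mu$. Its density at $z$ is $\mu\{x:|f(x)-z|\le\sigma\}/2\sigma$, which is continuous and is positive on $f(M)$. Since $M=f(M)+[-\sigma,\sigma]$, the components of $M$ have length at least $2\sigma$ and are permuted. By ergodicity they form a single cycle, of length $\ell$ say.

We claim that the $f$-orbit of $0$ enters $M$. If $0\notin M$, then $f^{2\ell}$ maps a component increasingly into its interior, so it has a fixed point with multiplier in $(0,1]$. Every attracting or parabolic cycle of a quadratic polynomial attracts the critical orbit [12], and the claim follows. Any two ergodic stationary densities are therefore both positive near $f^n(0)$ for large $n$. They are not mutually singular, so they coincide. A closed invariant set carries a stationary measure, and hence contains $M$.

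For a Feller chain on a compact space with a unique stationary measure, time averages of continuous functions converge almost surely from every initial point [13]. The martingale differences $\ln|2x_{j+1}|-A(y_j)$ have bounded variance, which gives (4). Continuity follows because $A$ is continuous in $(y,\sigma)$ and weak limits of stationary measures are stationary. ∎

The measure $\mu$ is not known explicitly, but stationarity constrains it. The inequalities below are additive-noise counterparts of an identity of Athreya and Dai [14] for logistic maps with a random parameter. Using them amounts to measuring derivatives with a weight, as Steinsaltz [15] does to prove contraction.

**Lemma 2.** *Let $\rho=2\sigma^2/(b^2-c/3)=6\sigma^2/(2b^2+b)$. Then*
$$\int\ln(k+x^2)\,d\mu\ge0,\qquad \int\ln\big(k+\rho c/3+(1-\rho)y^2\big)\,d\nu\ge0 .$$

*Proof.* We have the factorization $b^2-f(x)^2=(k+x^2)(b^2-x^2)$. Since $\ln(b^2-x^2)$ is bounded and concave on $I$,
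$$\mathbb E\ln\big(b^2-(f(x)+\xi)^2\big)\le\ln(k+x^2)+\ln(b^2-x^2).$$
Integrating against $\mu$ gives the first inequality. Next,
$$\mathbb Ef(y+\xi)^2=f(y)^2+2\sigma^2(y^2-c/3)+\sigma^4/5, \tag{5}$$
and $(y^2-c/3)/(b^2-y^2)\ge(y^2-c/3)/(b^2-c/3)$. Jensen's inequality therefore gives
$$\mathbb E\ln\big(b^2-f(y+\xi)^2\big)\le\ln(b^2-y^2)+\ln\big(k+y^2-\rho(y^2-c/3)\big).$$
Now integrate against $\nu$. ∎

Consequently, whenever $\theta\ge0$, $K\ge k+\rho c/3$ and $m\ge1-\rho$,
$$\lambda\ge\int\Psi\,d\nu,\qquad \Psi(y):=A(y)-\theta\ln(K+my^2). \tag{6}$$
The function $\Psi$ is even, and is concave in $\ln y$ for $y\ge\sigma$. Lower bounds on an interval can thus be checked at its endpoints.

With suitable constants, $\Psi$ is negative only near $0$. An orbit reaches that region only from near $\pm\sqrt c$, where $\Psi$ is positive. The main idea is to pay for the expected loss with the gain made one step earlier. This requires no information about the critical orbit, which is why one argument covers all windows.

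To describe the loss, choose $U>1$ and $0<\eta<1/(2U^2)$. Put $h=\Gamma(U)-\eta U^2$ and $T=\sigma U$, and define
$$D(\sigma u)=h+\eta u^2-\Gamma(u)\quad(|u|\le U),\qquad D=0\ \text{ outside }[-T,T].$$
Since $\Gamma'(u)\ge\min(u,1/u)$, the function $D$ decreases from $h$ to $0$ on $[0,T]$. Its scaled integral is
$$V:=\frac1\sigma\int_0^TD=hU+\frac{\eta U^3}3+\frac U2-\frac{(U+1)^2\ln(U+1)-(U-1)^2\ln(U-1)}4 . \tag{7}$$
The expected loss at the next step is $N(y)=\mathbb E\,D(f(y+\xi))$.

**Lemma 3.** *Assume $T+\sigma\le\sqrt{c-T}$, and put $Q=V/(\sqrt{c+T}+\sqrt{c-T})$. For $y\ge0$:*

*(i) $N(y)\le Q$.*

*(ii) $N(y)\le L(y):=\frac h{2\sigma}\big(y+\sigma-\sqrt{c-T}\big)_+$.*

*(iii) $N(y)\le Q/2$ if $y\ge\sqrt c+\sigma$, and $N(y)=0$ if $y\ge\sqrt{c+T}+\sigma$.*

*If $\Psi>-D$ on $[0,T]$ and $\Psi>N$ on $[T,c]$, then $\lambda>0$.*

*Proof.* In $N(y)=\frac1{2\sigma}\int_{y-\sigma}^{y+\sigma}D(c-z^2)\,dz$, only $z\in[\sqrt{c-T},\sqrt{c+T}]$ contributes. This gives (ii), the second part of (iii), and
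$$N(y)\le\frac1{2\sigma}\int_0^TD(t)\Big[\frac1{2\sqrt{c-t}}+\frac1{2\sqrt{c+t}}\Big]dt .$$
The bracket increases while $D$ decreases. By Chebyshev's integral inequality we may replace the bracket by its mean, which is $2/(\sqrt{c+T}+\sqrt{c-T})$. This proves (i). For $y\ge\sqrt c+\sigma$ only the smaller term of the bracket occurs, which completes (iii).

By (ii), $N=0$ on $[0,T]$. The hypotheses then give $\Psi+D-N>0$ on $[-c,c]$. Stationarity gives $\int D\,d\nu=\int N\,d\nu$, so $\lambda>0$ by (6). ∎

All decimal bounds below come from evaluating the displayed elementary functions at the stated points.

*Proof of Theorem 1(a).* Here $\frac54\le c<2$ and $\sigma=\beta-c=\beta(2-\beta)/2<0.3312$.

We first bound $k$. The identity $(b-\beta)(b+\beta-1)=\sigma$ gives $b-\beta\ge\sigma/3$. Also $2-\beta=2\sigma/\beta\le1.265\sigma$. Hence $b+\beta-1\ge3-2.2\sigma\ge3/(1+\sigma)$, and
$$k=\sigma+(b-\beta)\le\tfrac43\sigma+\tfrac13\sigma^2. \tag{8}$$
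The tangent to the logarithm at $5/3$ gives $\ln z\le0.311+0.6(z-\frac43)$. Therefore
$$\Gamma(u)-\Psi(\sigma u)\le0.307-(1-\theta)\ln\sigma+\theta\Big[0.311+0.6\Big(\frac K\sigma-\frac43+m\sigma u^2\Big)\Big]. \tag{9}$$
We distinguish two cases, with the constants in Table II.

| | $\sigma\le0.28$ | $0.28\le\sigma<0.3312$ |
|---|---|---|
| range of $c$ | within $[1.383,2)$ | within $[1.25,1.384]$ |
| $\theta$ | $1-0.9\sigma$ | $0.8$ |
| $K$ | $\frac43\sigma+0.75\sigma^2$ | $\frac43\sigma+0.68\sigma^2$ |
| $m$ | $1-0.6\sigma^2$ | $1-0.74\sigma^2$ |
| $U$ | $1.35$ | $1.32$ |
| $\eta$ | $0.126$ | $0.147$ |
| $h$ | $0.9580\ldots$ | $0.9023\ldots$ |
| $V$, from (7) | $<0.860$ | $<0.803$ |

TABLE II. Constants for the proof of Theorem 1(a).

These choices are allowed in (6). Indeed $\rho c/3=2\sigma^2(b-1)/(2b+1)$. In the first case $b<2$ gives $\rho\ge0.6\sigma^2$ and $\rho c/3\le0.4\sigma^2$. In the second, $b\le1.7783$ gives $\rho\ge0.74\sigma^2$ and $\rho c/3\le0.342\sigma^2$. Now apply (8). In both cases $T+\sigma<0.77<0.9<\sqrt{c-T}$, as Lemma 3 requires.

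*Case $\sigma\le0.28$.* The right side of (9) is at most
$$0.307-0.9\sigma\ln\sigma+(1-0.9\sigma)(0.311+0.45\sigma)+0.6\sigma(1-0.9\sigma)u^2 .$$
Both the constant term and the coefficient of $u^2$ increase on $(0,0.28]$. The expression is thus at most $0.955+0.126u^2$. Hence $\Psi>-D$ on $[0,T]$, and in particular $\Psi(T)>0$.

Since $T/c<0.28$, we have $Q\le0.86/(1.98\sqrt c)$. The function $\sqrt{2/c}=(1-\sqrt{1-2\sigma})/\sigma=1+\sigma/2+\cdots$ has positive Taylor coefficients. Evaluation at $0.28$ shows that it is at most $1+\sigma/2+0.8\sigma^2$. Thus
$$Q\le0.3072+0.154\sigma+0.246\sigma^2<0.37. \tag{10}$$

We evaluate $\Psi$ at three points, using (3). At $y=0.72$ we have $K+my^2<0.927$ and $\theta\ge0.748$, so
$$\Psi(0.72)>0.364-0.028+0.056>Q.$$
At $y=1.46$ we have $K+my^2\le y^2(1+0.626\sigma-0.248\sigma^2)$, so
$$\begin{aligned}\Psi(1.46)&\ge\ln\frac2{1.46}+1.8\sigma\ln1.46-0.085\sigma^2-(1-0.9\sigma)(0.626\sigma-0.248\sigma^2)\\&\ge0.3147+0.055\sigma+0.66\sigma^2 .\end{aligned}$$
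By (10), $\Psi(1.46)-Q\ge0.0075-0.099\sigma+0.414\sigma^2$. This quadratic has negative discriminant, so it is positive. At $y=2$ we have $K+4m\le4(1+\sigma/3)$, so
$$\Psi(2)\ge0.9\sigma\ln4-\sigma/3-0.045\sigma^2>0 .$$

Finally, note that
$$\sqrt{c-T}-\sigma>0.72,\qquad \sqrt c+\sigma=\Big(1+\frac1{\sqrt2}\Big)\beta-\frac{\beta^2}2<1.46,\qquad \sqrt{c+T}+\sigma<1.7<\sqrt{1.46\cdot2}.$$
Concavity in $\ln y$ and Lemma 3 now give:

- $\Psi>0=N$ on $[T,0.72]$;
- $\Psi>Q\ge N$ on $[0.72,1.46]$;
- $\Psi>Q/2\ge N$ on $[1.46,1.7]$;
- $\Psi>0=N$ on $[1.7,2]$.

Hence $\lambda>0$.

*Case $\sigma\ge0.28$.* The right side of (9) equals
$$0.5558-0.2\ln\sigma+0.3264\sigma+0.48m\sigma u^2 .$$
The constant term decreases in $\sigma$, and $m\sigma<0.305$. The expression is thus at most $0.902+0.147u^2$. Again $\Psi>-D$ on $[0,T]$, and $\Psi(T)>0$.

Since $T/c\le0.35$, we have $Q\le0.803/(1.968\sqrt c)<0.4081/\sqrt c$. For $y^2\le2$ the quantity $K+my^2$ increases with $\sigma$. So on $[0.835,1.39]$, by (3),
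$$\Psi(y)\ge\Psi_0(y):=\ln2y-\frac{0.0198}{y^2}-0.8\ln(0.5162+0.9189y^2).$$
We have
$$\Psi_0(0.835)>0.367,\qquad\Psi_0(1.25)>0.368,\qquad\Psi_0(1.39)>0.348,$$
while $0.4081/\sqrt{1.25}<0.366$ and $0.4081/\sqrt{1.39}<0.347$.

It follows that $\Psi>Q$ on $[0.835,1.25]$. The function $\Psi(y)-0.4081/\sqrt y$ is concave in $\ln y$, so it is positive on $[1.25,1.39]$. This gives $\Psi>Q$ on $[1.25,c]$.

It remains to treat $[T,0.835]$. Since $\sqrt{c-T}>0.9015$,
$$L(0.835)\le\frac h2\Big(1-\frac{0.0665}{0.3312}\Big)<0.362 .$$
The function $\Psi-L$ is concave in $\ln y$ and positive at both endpoints. Hence $\Psi>N$ on all of $[T,c]$, and $\lambda>0$. ∎

*Proof of Theorem 1(b).* Now $c\le\frac34$, $\sigma\le\frac12$ and $s:=y^2\le c^2\le\frac9{16}$. By (5), the polynomial
$$P_c(s)=(c-s)^2-s+2\sigma^2(s-c/3)+\sigma^4/5$$
has zero mean under $\nu$. We have $\sigma^2\le c(\sqrt2-\sqrt c)^2\le3c(1-c)$. Thus $\partial_tP_t(s)=2(t-s-\sigma^2/3)\ge0$ for $t\ge c$, and $P_c(s)\le P_{3/4}(s)$. It therefore suffices to show that $A(\sqrt s)+P_{3/4}(s)<0$ on $[0,\frac9{16}]$.

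Let $s\ge\sigma^2$ and $v=s-\frac14\le\frac5{16}$. Since $(z-\ln(1+z))/z^2$ decreases, evaluation at $z=\frac54$ gives $\frac12\ln(1+4v)\le2v-2.2v^2$. By (2),
$$A+P_{3/4}\le-1.2v^2+2\sigma^2v+\frac{\sigma^4}5-\frac{8\sigma^2}{27}\le\sigma^2\Big(\frac{31}{30}\sigma^2-\frac8{27}\Big)<0 .$$
On $[0,\sigma^2]$ the same function is convex in $s$, again by (2). It is negative at $s=\sigma^2$, and at $s=0$ it is at most $\ln2\sigma-1+\frac9{16}<0$. ∎

We turn to the dichotomy spectrum. As in [3, 16], its supremum is the limit of the largest finite-time Lyapunov exponent:
$$S(\sigma):=\sup\Sigma=\lim_{n\to\infty}\operatorname*{ess\,sup}_{\xi}\ \sup_{x_0\in M}\ \frac1n\sum_{j<n}\ln|2x_j| .$$
By continuity, the essential supremum is a maximum over all noise sequences. The limit exists by subadditivity. The next lemma is the reason why phase II cannot be skipped.

**Lemma 4.** *For fixed $a$, the function $S$ is strictly increasing, and*
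$$S(\sigma)\ge\lambda(\sigma)+\tfrac18\ln(1+\sigma/16).$$

*Proof.* Let $\sigma<\sigma'$ and $\delta=(\sigma'-\sigma)/10$. Lemma 1 gives $M_\sigma\subset M_{\sigma'}$, and then
$$M_{\sigma'}\supset f(M_\sigma)+[-\sigma',\sigma']=M_\sigma+[-10\delta,10\delta].$$
Let $(x_j)$ be an orbit in $M_\sigma$. The sequence $((1+\delta)x_j)$ lies in $M_{\sigma'}$. It is an orbit for the noise $\xi_j+\delta(c+\xi_j)+\delta(1+\delta)x_j^2$, whose modulus is at most $\sigma'$. Hence $S(\sigma')\ge S(\sigma)+\ln(1+\delta)$.

Next take an orbit in $M$ with typical noise. At each even $j\ge2$ with $|\xi_{j-1}|,|\xi_j|\le\sigma/2$, move $x_j$ away from $0$ by $\sigma/8$. Since $|f'|\le4$ on $I$, this changes $\xi_{j-1}$ and $\xi_j$ by at most $\sigma/2$. The result is again an orbit in $M$. The modified times have frequency $1/8$, and each adds at least $\ln(1+\sigma/16)$ to the sum. ∎

Now let $x_n$ and $\tilde x_n$ be driven by the same noise. Part (i) below uses the known principle that local stability and the ability to bring pairs together imply synchronization [17]. The work lies in verifying the second condition.

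**Lemma 5.**

*(i) Suppose that $f$ has an attracting cycle and $\lambda<0$. If $x_0,\tilde x_0$ lie in the same component of $M$, then $|x_n-\tilde x_n|\to0$ almost surely.*

*(ii) Suppose that $\lambda>0$. There is $\delta>0$ such that, for all $x_0,\tilde x_0\in I$ with $\tilde x_0\ne\pm x_0$, almost surely $\liminf\frac1n\sum_{j<n}|x_j-\tilde x_j|\ge\delta$.*

*Proof.* (i) Choose $\tau>0$ with $\int\ln(2|x|+\tau)\,d\mu<0$. Along the random orbit of a point of the cycle, the products $\Pi_n=\prod_{j<n}(2|x_j|+\tau)$ tend to zero almost surely. By induction, any orbit starting within $\tau/\sup_n\Pi_n$ of that point satisfies $|x_n-\tilde x_n|\le\Pi_n|x_0-\tilde x_0|$. So the point has a neighbourhood $W$ whose images shrink to zero diameter with probability at least $1/2$.

We show that a finite noise sequence takes any pair in one component into $W\times W$. Let $p$ be the period of the cycle. Its basin is open and dense in $I$ [18], so the cycle lies in $M$. The *phase* $\lim_n f^{np}(z)$ is locally constant on the basin. It suffices to put both points in the basin with equal phases, and then apply zero noise. If the points ever coincide this is immediate, so assume that they do not.

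Let $\ell$ be the number of components of $M$. The map $f^\ell$ has a fixed point in the interior of $M$. The closure of the set reachable from $x_0$ is invariant, and so contains $M$. We can therefore steer the first point close to this fixed point, and one step later exactly onto its image $q$. Let $\tilde x$ be the position of the second point at that time.

For small $u$, apply the noise values $u$ and $f^2(q)-f(f(q)+u)$. The first point arrives at $q'=f^2(q)$. The second arrives at
$$q'+\big(f(q)-f(\tilde x)\big)\big(f(q)+f(\tilde x)+2u\big),$$
which lies in the basin for suitable $u$.

Take a basin point $z$ very close to $q'$. The points $f^{j\ell}(z)$, $0\le j<p$, are all close to $q'$, and their phases exhaust the cycle points in that component. A small change in the last noise value thus gives the first point the phase of the second, without altering the latter.

The pairs lying in a common component form a compact invariant set. By continuity and compactness, their probability of reaching $W\times W$ has a positive lower bound. So does their probability of synchronizing, and Lévy's zero–one law shows that it equals one.

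(ii) Put $d_n=|y_n-\tilde y_n|=|x_{n+1}-\tilde x_{n+1}|$. Then $d_0>0$ and $d_{n+1}=|y_n+\tilde y_n+2\xi_n|\,d_n$. The martingale law of large numbers gives
$$\ln d_n=\sum_{j<n}A\Big(\frac{y_j+\tilde y_j}2\Big)+o(n).$$
By uniform continuity, there is $C$ such that each term is at least $A(y_j)-\lambda/2-Cd_j$. Since $d_n\le4$, Eq. (4) gives the claim with $\delta=\lambda/2C$. ∎

*Proof of Theorem 2.* For small $\sigma$, a neighbourhood of the attracting cycle is invariant and uniformly contracted. It contains $M$, so $S(\sigma)<0$. Put $\sigma_D=\sup\{\sigma:S(\sigma)<0\}$.

By Lemma 4, $S<0$ below $\sigma_D$ and $S>0$ above it. The same lemma gives $\lambda<0$ below $\sigma_D$ and, by continuity,
$$\lambda(\sigma_D)\le-\tfrac18\ln(1+\sigma_D/16)<0 .$$
Theorem 1 gives $\lambda(\sigma_*)>0$. Hence the first and last zeros of $\lambda$ satisfy $\sigma_D<\sigma_L\le\sigma_C<\sigma_*$.

When $S<0$, the images of each component of $M$ shrink exponentially, uniformly in the noise. Their nested pullback images converge to one random point in each component. These points are permuted cyclically and form a uniformly attracting random periodic orbit. Lemma 5 gives the remaining entries of Table I. ∎

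It remains to treat $a=3.83$, where $c=1.752225$, $k=0.162775$ and $\sigma_*<0.12$. The first transition is a saddle-node bifurcation of a map with extreme noise, as proposed in [3].

*Proof of Theorem 3(a).* We have $f^3(0)>0$, $f^3(0.05)<0.05$ and $f^3(0.1)>0.1$. So two distinct 3-cycles meet $(0,0.1)$, and their other points have modulus greater than $1$. Together with the fixed points $\alpha=0.915$ and $-b$, they account for all eight roots of $f^3(x)=x$. Thus
$$f^3(x)>x\qquad\text{on }[0.1,\alpha). \tag{11}$$
Since $M$ contains the attracting 3-cycle, it has one or three components.

Let $\sigma\le0.0011$ and $x_0\in[0,0.1]$. For all noise values, $x_1\in[1.74,1.76]$, $w:=-x_2\in[1.27,1.33]$, and $x_3$ increases with $x_0$. Moreover
$$0<c-\sigma-\big((c+\sigma)^2-c+\sigma\big)^2\le x_3\le F_\sigma(x_0),$$
where the extreme map
$$F_\sigma(x)=c+\sigma-\big((c-\sigma-x^2)^2-c-\sigma\big)^2$$
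increases with $\sigma$.

For $\sigma=0.00096$ we have $F_\sigma(0.055)<0.05497$. For $\sigma=0.0011$ we have $F_\sigma(x)\ge0.029+9x^2>x$ on $[0,0.1]$. So the largest $\sigma$ for which $F_\sigma$ has a fixed point in $[0,0.1]$ is some $\sigma_T\in(0.00096,0.0011)$.

Let $\sigma\le\sigma_T$, and let $q$ be the least such fixed point. The interval $[0,q]$ and its first two noisy images form an invariant set, so $M$ has three components. Iterating $F_\sigma$ shows that $q\in M$.

For $x_0\in[0,q]$, consider the three-step product $8x_1wx_3$, where $w=x_1^2-c-\xi_1$ and $x_3=c+\xi_2-w^2\in(0,0.1]$. It increases with $\xi_1$ and $\xi_2$. It decreases with $x_1$, since its logarithmic derivative is $1/x_1+2x_1(1/w-2w/x_3)<0$. Its maximum is therefore attained on the extreme periodic orbit of $q$, and
$$S(\sigma)=\tfrac13\ln F_\sigma'(q).$$
At $\sigma_T$ the function $F_\sigma(x)-x$ is nonnegative on $[0,0.1]$ and has an interior zero. Hence $S(\sigma_T)=0$, and Lemma 4 gives $\sigma_D=\sigma_T$.

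Now let $\sigma_T<\sigma\le0.0011$. The component of $M$ containing the cycle point in $(0,0.1)$ is invariant under both $F_\sigma$ and $f^3$. The first invariance forces its right endpoint beyond $0.1$, and (11) then forces it to be at least $\alpha$. So $\alpha\in M$, and this persists for larger $\sigma$ because $M$ grows. The fixed point $\alpha$ rules out three cyclically permuted components, and it gives $S\ge\ln2\alpha=\ln1.83$. ∎

*Proof of Theorem 3(b).* Here $0.0574<\sigma<0.12$. To allow this smaller noise we collect gains from two earlier steps. By Lemma 2,
$$\lambda\ge\int\psi(|x|)\,d\mu,\qquad \psi(z)=\ln2z-0.85\ln(k+z^2).$$
The function $\psi$ is concave in $\ln z$, and $\psi(d)>0$ for $d=0.115$. Evaluation at endpoints gives
$$\psi\ge0.52\text{ on }[0.231,1.041],\qquad\psi\ge0.29\text{ on }[0.231,1.65],\qquad\psi\ge0.21\text{ on }[0.231,\beta]. \tag{12}$$
For $z\le d$ we have $\psi(z)\ge\ln(z/d)$. Let $g$ be the density of $|x|$ under $\mu$, and put $H=\int\psi_+g$. Then $H>0$, because $[-d,d]$ is mapped outside itself, and
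$$\lambda\ge H-d\sup_{[0,d]}g. \tag{13}$$
Stationarity gives
$$g(z)=\mathbb E\sum_\pm\frac{g(z_\pm)}{2z_\pm},\qquad z_\pm=\sqrt{c+\xi\pm z}\qquad(0\le z<c-\sigma), \tag{14}$$
and also $\nu\{y:||y|-z|\le\sigma\}=2\sigma g(z)$ for $z>\sigma$.

Let $z\in[1.231,1.41]$ and fix a noise value. Then $z_-\in[0.471,0.801]$ and $z_+\ge1.692$. The intervals of radius $\sigma$ about $z_-$, $z$ and $z_+$ are disjoint. If $|y|$ lies in one of them, the next value of $|x|$ is within $2\sigma$ of its centre. Since $H=\int\mathbb E\,\psi_+(|y+\xi|)\,d\nu$, the bounds (12) yield
$$\frac H{2\sigma}\ge0.29g(z)+0.52g(z_-)+0.21g(z_+)\ge0.29g(z)+0.48\sum_\pm\frac{g(z_\pm)}{2z_\pm}.$$
Averaging over the fixed noise value and using (14), we obtain $g\le H/(1.54\sigma)$ on $[1.231,1.41]$.

For $z\le d$, both $z_\pm$ lie in that interval. By symmetry of the noise and convexity,
$$\mathbb E\sum_\pm\frac1{2z_\pm}\le\frac12\big[(c-0.235)^{-1/2}+(c+0.235)^{-1/2}\big]<0.761 .$$
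Thus $g\le0.761H/(1.54\sigma)$ on $[0,d]$, and (13) gives $\lambda\ge H(1-0.0569/\sigma)>0$. ∎

In conclusion, uniform bounded noise induces chaos from every attracting logistic cycle of period at least three, and never from an attracting fixed point. In the first case, an interval of synchronization without uniform contraction always lies between uniform attraction and chaos. Our range includes the period-doubling cascade beyond $1+\sqrt6$, where the topological entropy is zero. A chaotic repeller is therefore unnecessary, as the numerical observation in [4] suggested.

Three questions remain open. We have not shown that $\epsilon_L=\epsilon_C$, that is, that the Lyapunov exponent has only one zero. At $a=3.83$, our bound $\epsilon_C<0.015$ is about ten times the numerical threshold $0.00146$ reported in [3]. Finally, continuity gives noise-induced chaos from the period-two cycle for $a$ slightly below $1+\sqrt6$, but we do not know how far down this persists.
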